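\documentclass[12pt]{amsart}

\usepackage[a4paper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\tr}{tr}
\newcommand{\R}{\mathbb{R}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\inner}[2]{\langle #1,#2\rangle}
\newcommand{\froinner}[2]{\langle #1,#2\rangle_{\!F}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\abs}[1]{\lvert #1\rvert}

\title[The $k$-th eigenvalue of a graph]{A short proof of the upper bound on the $k$-th eigenvalue of a graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Sivashankar's theorem that every graph $G$ on $n\ge k\ge 2$ vertices satisfies
\[
\lambda_k(G)\le \frac{(k-2)\sqrt{k+1}+2}{2k(k-1)}\,n-1.
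\]
The proof has one lemma, which extends Gerzon's bound for equiangular lines: a positive semidefinite matrix of small rank and large trace is far from every matrix with entries $\pm1$. The theorem follows by expanding a square.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a simple graph on $n$ vertices, with adjacency eigenvalues
\[
\lambda_1(G)\ge\lambda_2(G)\ge\cdots\ge\lambda_n(G).
\]
Hong~\cite{Hong93} asked how large $\lambda_k(G)$ can be in terms of $n$. Write $c_k$ for the supremum of $\lambda_k(G)/n$ over all graphs with $n\ge k$ vertices. Nikiforov~\cite{Nikiforov15} showed that $c_k\le 1/(2\sqrt{k-1})$ for $k\ge2$, and that this is asymptotically correct as $k$ grows. Linz~\cite{Linz23} improved the lower bounds for small $k$, and Tang~\cite{Tang26} settled the case $k=3$. Sivashankar~\cite{Sivashankar26} then proved the following theorem, which is sharp for $k\in\{2,3,4,8,24\}$.

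\begin{theorem}\label{thm:main}
Let $2\le k\le n$. Every graph $G$ on $n$ vertices satisfies
\[
\lambda_k(G)\le\alpha_k n-1,
\qquad
\alpha_k:=\frac{(k-2)\sqrt{k+1}+2}{2k(k-1)}.
\]
In particular, $c_k\le\alpha_k$.
\end{theorem}

The earlier proofs follow Tang in reducing the problem to an estimate for orthogonal projections: if $Q=(q_{ij})\in\R^{n\times n}$ is an orthogonal projection of rank $r$, then
\begin{equation}\label{eq:l1}
\sum_{i,j}\abs{q_{ij}}\le\frac{r+\sqrt{r+2}}{1+\sqrt{r+2}}\,n.
\end{equation}
In~\cite{Sivashankar26}, this is proved with a quartic majorant of the absolute value and two positive semidefinite kernels on the sphere. Wakhare~\cite{Wakhare26} connected the problem with projection constants; see also the joint paper~\cite{STW26}. In that setting, \eqref{eq:l1} was stated by K\"onig and Tomczak-Jaegermann~\cite{KTJ94} with a flawed proof, and it is a special case of a lemma of Bukh and Cox~\cite{BukhCox20}. Der\k{e}gowska and Lewandowska~\cite{DL23} streamlined the Bukh--Cox argument, and later gave a variant based on a Sidelnikov--Welch inequality~\cite{DL26}. The simplest earlier proof of Theorem~\ref{thm:main} that we know combines \cite[Theorem~2.1]{DL23} with the reduction in \cite[Section~2]{STW26}.

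Much of the work in these proofs comes from the fact that the diagonal of $Q$ need not be constant. Write $q_{ij}=\inner{x_i}{x_j}$ with $x_i\in\R^r$. The argument in~\cite{DL23} discards the zero vectors and compares $\abs{q_{ij}}$ with a multiple of $\norm{x_i}\norm{x_j}$. It uses the identity $\sum_i x_ix_i^\top=I$ to control the rank of an auxiliary matrix, and applies the inequality between trace, rank and Frobenius norm. This leaves the two sums
\[
\sum_{i,j}\frac{q_{ij}^2}{\norm{x_i}\norm{x_j}}
\qquad\text{and}\qquad
\sum_i\norm{x_i},
\]
each of which needs a further estimate.

We keep two ideas from~\cite{BukhCox20,DL23}: factoring a difference of squares, and applying a trace inequality to a matrix built from the $x_ix_i^\top$. The new step is to compare a Gram matrix directly with a matrix of signs, and to normalize by $\sqrt{1+\norm{x_i}^2}$ instead of a power of $\norm{x_i}$. The trace of the auxiliary matrix is then known exactly, and neither of the two sums appears. Zero vectors need no separate treatment, and the identity $\sum_i x_ix_i^\top=I$ plays no part in the resulting lemma. We prove the lemma in Section~\ref{sec:lemma} and deduce Theorem~\ref{thm:main}, for all $k\ge2$ at once, in Section~\ref{sec:graph}. The only tools are the spectral theorem and the Cauchy--Schwarz inequality.

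\section{A trace bound for rank-$r$ Gram matrices}\label{sec:lemma}

For real matrices $X,Y$ of the same size, put $\froinner{X}{Y}=\tr(X^\top Y)$ and $\norm{X}_F^2=\froinner{X}{X}$. A \emph{sign matrix} is a matrix all of whose entries are $\pm1$.

\begin{lemma}\label{lem:main}
Let $P=(p_{ij})\in\R^{n\times n}$ be symmetric and positive semidefinite of rank at most $r$, and let $S=(s_{ij})$ be an $n\times n$ sign matrix. Then
\[
\tr P-n\le\sqrt{N}\,\norm{P-S}_F,
\qquad\text{where } N:=\binom{r+1}{2}.
\]
\end{lemma}

\begin{proof}
Write $p_{ij}=\inner{x_i}{x_j}$ with $x_1,\dots,x_n\in\R^r$, and define a symmetric matrix $M=(m_{ij})$ by
\[
m_{ij}:=\frac{p_{ij}^2-1}{d_id_j},
\qquad
d_i:=\sqrt{p_{ii}+1}.
\]
Then $m_{ii}=p_{ii}-1$, so $\tr M=\tr P-n$. Cauchy--Schwarz for the vectors $(x_i,1)$ and $(x_j,s_{ij})$ gives $\abs{p_{ij}+s_{ij}}\le d_id_j$. Since $p_{ij}^2-1=(p_{ij}+s_{ij})(p_{ij}-s_{ij})$, it follows that $\abs{m_{ij}}\le\abs{p_{ij}-s_{ij}}$.

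For every $z\in\R^n$,
\[
z^\top Mz=\Bigl\lVert\sum_i\frac{z_i}{d_i}\,x_ix_i^\top\Bigr\rVert_F^2-\Bigl(\sum_i\frac{z_i}{d_i}\Bigr)^2.
\]
The symmetric $r\times r$ matrices form a space of dimension $N$, so the first term vanishes on a subspace of $\R^n$ of codimension at most $N$. On that subspace $z^\top Mz\le0$. Hence $M$ has at most $N$ positive eigenvalues. By Cauchy--Schwarz their sum is at most $\sqrt N\,\norm{M}_F$, and therefore
\[
\tr P-n=\tr M\le\sqrt N\,\norm{M}_F\le\sqrt N\,\norm{P-S}_F.\qedhere
\]
\end{proof}

\section{From sign matrices to eigenvalues}\label{sec:graph}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $r:=k-1$, $N:=kr/2$ and $\theta:=\lambda_k(G)+1$. Let $A$ be the adjacency matrix of $G$, let $\1$ be the all-ones vector, and let $J=\1\1^\top$. Then
\[
S:=2(A+I)-J
\]
is a sign matrix. Orthonormal eigenvectors for $\lambda_1(G),\dots,\lambda_k(G)$ span a $k$-dimensional space, so this space contains orthonormal vectors $v_1,\dots,v_r$ orthogonal to $\1$. Each of them satisfies $v_a^\top Sv_a=2v_a^\top Av_a+2\ge2\theta$. Thus the projection $Q:=\sum_a v_av_a^\top$ has
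\begin{equation}\label{eq:Q}
\tr Q=\norm{Q}_F^2=r,
\qquad
\froinner{Q}{S}\ge2r\theta.
\end{equation}

Let $t\ge1$, and apply Lemma~\ref{lem:main} to $P:=(tn/r)Q$. Since $\tr P-n=(t-1)n\ge0$, we may square the result. Expanding $\norm{P-S}_F^2$ by means of \eqref{eq:Q} and $\norm{S}_F^2=n^2$, we get
\begin{equation}\label{eq:square}
\frac{(t-1)^2}{N}\le\frac{\norm{P-S}_F^2}{n^2}\le\frac{t^2}{r}-\frac{4t\theta}{n}+1.
\end{equation}
Take $t=\sqrt{k+1}$. Then $t^2+r=2k$ and $k^2-(t-1)^2=(k-2)t^2+2t$, so \eqref{eq:square} gives
\[
\frac{\theta}{n}
\le\frac1{4t}\left(\frac{2k}{r}-\frac{2(t-1)^2}{kr}\right)
=\frac{k^2-(t-1)^2}{2tkr}
=\frac{(k-2)t+2}{2kr}
=\alpha_k.\qedhere
\]
\end{proof}

\section{Concluding Remarks}

The proof above does not depend on any of the following remarks.

\subsection{Equiangular Lines and Tightness}
Suppose that $u_1,\dots,u_m\in\R^r$ are unit vectors with $\abs{\inner{u_i}{u_j}}=1/t$ for all $i\ne j$, where $t>1$. Let $p_{ij}=t\inner{u_i}{u_j}$. Then $S=P-(t-1)I$ is a sign matrix, and Lemma~\ref{lem:main} reads $(t-1)m\le(t-1)\sqrt{Nm}$. This is Gerzon's bound $m\le\binom{r+1}{2}$ (see~\cite{LemmensSeidel73}), whose proof is the origin of the dimension count in the lemma.

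For completeness, we recall why Theorem~\ref{thm:main} is tight when Gerzon's bound is attained. The construction is Seidel's~\cite{Seidel76}; for its use in this problem, see~\cite{Linz23,Sivashankar26,STW26}. Systems with $m=N$ exist for $r\in\{2,3,7,23\}$, and they have $t=\sqrt{r+2}$~\cite{LemmensSeidel73}. Put $k=r+1$. For such a system, $\norm{P}_F^2=N(t^2+N-1)=(\tr P)^2/r$. As $P$ has rank at most $r$, it must have $r$ eigenvalues equal to $(\tr P)/r=tk/2$. So $S$ has $r$ eigenvalues equal to $tk/2-t+1=2N\alpha_k$. Define a graph $G$ on $n=2N$ vertices by
\[
A+I=\frac12\begin{pmatrix}J+S&J-S\\ J-S&J+S\end{pmatrix}.
\]
This matrix acts as $J$ on vectors $(z,z)$ and as $S$ on vectors $(z,-z)$. The eigenvalue $N$ of $J$ is at least every eigenvalue of $S$, so $\lambda_k(G)+1\ge\alpha_kn$. This gives equality for $k\in\{3,4,8,24\}$. For $k=2$, take two disjoint cliques of the same size.

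\subsection{The Bound for Projections}
Our argument also proves \eqref{eq:l1}, because the computation after \eqref{eq:Q} makes no further use of the graph. Given any orthogonal projection $Q$ of rank $r\ge1$, choose signs with $s_{ij}q_{ij}=\abs{q_{ij}}$ and define $\theta$ by $2r\theta=\froinner{Q}{S}$. We obtain
\[
\sum_{i,j}\abs{q_{ij}}\le2r\alpha_{r+1}\,n=\frac{r+\sqrt{r+2}}{1+\sqrt{r+2}}\,n.
\]

\subsection{Motivation for the Choices}
The weights $d_i$ are forced if we want equality in $\abs{p_{ij}+s_{ij}}\le d_id_j$ on the diagonal when $s_{ii}=1$. The value of $t$ also need not be known in advance. Inequality \eqref{eq:square} says that
\[
\frac{4\theta}{n}\le\Bigl(\frac1r-\frac1N\Bigr)t+\Bigl(1-\frac1N\Bigr)\frac1t+\frac2N,
\]
and for $r\ge2$ the right side is smallest at $t^2=r(N-1)/(N-r)=k+1$. If we replace the left side of \eqref{eq:square} by $0$ and take $t=\sqrt r$, we recover Nikiforov's bound $c_k\le1/(2\sqrt{k-1})$. The improvement in Theorem~\ref{thm:main} is thus due entirely to the distance between $P$ and $S$ that Lemma~\ref{lem:main} guarantees.

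\begin{thebibliography}{STW26}

\bibitem[BC20]{BukhCox20}
B.~Bukh and C.~Cox, \emph{Nearly orthogonal vectors and small antipodal spherical codes}, Israel J. Math. \textbf{238} (2020), 359--388.

\bibitem[DL23]{DL23}
B.~Der\k{e}gowska and B.~Lewandowska, \emph{A simple proof of the Gr\"unbaum conjecture}, J. Funct. Anal. \textbf{285} (2023), 109950; arXiv:2206.09454.

\bibitem[DL26]{DL26}
B.~Der\k{e}gowska and B.~Lewandowska, \emph{From Sidelnikov--Welch bounds to projection constants}, arXiv:2609.29422 (2026).

\bibitem[Hon93]{Hong93}
Y.~Hong, \emph{Bounds of eigenvalues of graphs}, Discrete Math. \textbf{123} (1993), 65--74.

\bibitem[KTJ94]{KTJ94}
H.~K\"onig and N.~Tomczak-Jaegermann, \emph{Norms of minimal projections}, J. Funct. Anal. \textbf{119} (1994), 253--280.

\bibitem[LS73]{LemmensSeidel73}
P.~W.~H. Lemmens and J.~J. Seidel, \emph{Equiangular lines}, J. Algebra \textbf{24} (1973), 494--512.

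\bibitem[Lin23]{Linz23}
W.~Linz, \emph{Improved lower bounds on the extrema of eigenvalues of graphs}, Graphs Combin. \textbf{39} (2023), Paper No.~82.

\bibitem[Nik15]{Nikiforov15}
V.~Nikiforov, \emph{Extrema of graph eigenvalues}, Linear Algebra Appl. \textbf{482} (2015), 158--190.

\bibitem[Sei76]{Seidel76}
J.~J. Seidel, \emph{A survey of two-graphs}, Colloquio Internazionale sulle Teorie Combinatorie (Rome, 1973), Tomo~I, Accademia Nazionale dei Lincei, Rome, 1976, pp.~481--511.

\bibitem[Siv26]{Sivashankar26}
V.~Sivashankar, \emph{Upper bound on the $k$-th eigenvalue of a graph}, arXiv:2603.28738 (2026).

\bibitem[STW26]{STW26}
V.~Sivashankar, Q.~Tang, and T.~Wakhare, \emph{Graph eigenvalues and projection constants}, arXiv:2608.02429 (2026).

\bibitem[Tan26]{Tang26}
Q.~Tang, \emph{A sharp upper bound on the third adjacency eigenvalue of a graph}, arXiv:2603.21181 (2026).

\bibitem[Wak26]{Wakhare26}
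T.~Wakhare, \emph{Graph eigenvalues and projection constants}, arXiv:2603.29280 (2026).

\end{thebibliography}

\end{document}
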